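# Robustness of bounded-confidence equilibria: exact criteria in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** An equilibrium of the continuous-time Hegselmann–Krause model is robust if a new agent of small weight moves it only slightly. Stamoulas and Rathinam gave a necessary condition and a much stronger sufficient condition, and asked whether the necessary one suffices. We give necessary and sufficient conditions for almost-everywhere robustness and for essentially uniform robustness. They hold in every dimension, need no genericity assumption, and come with the sharp rate. For generic equilibria both reduce to the known necessary condition. If the exceptional null set must be independent of the new agent's weight, we show that this condition does not suffice, and we weaken the known sufficient condition to one with a sharp constant. Finally, we disprove the conjecture of Blondel, Hendrickx and Tsitsiklis that the same condition gives Lyapunov stability for a continuum of agents.

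## 1. Setting and results

Consider Filippov solutions of
$$\dot x_i=\sum_{j:\,|x_i-x_j|<q_{ij}}w_j(x_j-x_i),\qquad x_i\in\mathbb R^d,\quad i=0,\dots,k,\tag{1}$$
where $q_{ij}=q_{ji}>0$. As in [SR], the agents $1,\dots,k$ are the clusters of an equilibrium, each carrying its total weight $w_i>0$. They start at $a_1,\dots,a_k$. The *newcomer* $y=x_0$ has weight $w_0=\delta$ and starts at $y_0$.

Write $q_i=q_{0i}$, and scale so that all $q_i\le1$. For $i\ne j$ we assume
$$|a_i-a_j|>q_{ij},\qquad |a_i-a_j|\ne q_j .$$
In the *standard case* all confidence bounds equal 1, and the assumption is just $|a_i-a_j|>1$. "The balls" and "the spheres" are those with centre $a_i$ and radius $q_i$.

Put $\|x-a\|=\max_{i\ge1}|x_i-a_i|$. Let $\Delta(y_0,\delta)$ be the supremum of $\|x(t)-a\|$ over all $t\ge0$ and all Filippov solutions. We consider three notions of robustness as $\delta\to0^+$.

* **(R1)** $\Delta(y_0,\delta)\to0$ for almost every $y_0$. Its failure is called "not robust" in [SR].
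* **(R2)** $\operatorname{ess\,sup}_{y_0}\Delta(y_0,\delta)\to0$.
* **(R3)** $\sup_{y_0\notin Z}\Delta(y_0,\delta)\to0$ for one null set $Z$. This is called "robust almost surely and uniformly" in [SR].

For nonempty $S\subset\{1,\dots,k\}$ let $W_S=\sum_{i\in S}w_i$, $m_S=W_S^{-1}\sum_{i\in S}w_ia_i$, and
$$O_S=\{y:\ |y-a_i|<q_i\ (i\in S),\quad |y-a_j|>q_j\ (j\notin S)\}.$$
The *shared centre of mass condition* (SCMC) says that $m_S\in O_S$ for some $S$ with $|S|\ge2$. In the standard case, the equilibrium is *generic* if no two spheres are tangent and no $m_S$ lies on a sphere.

### Previous results

The known results concern the standard case. For $d=1$ and Carathéodory solutions, Blondel, Hendrickx and Tsitsiklis [BHT] proved that robustness uniformly in $y_0$ is equivalent to
$$|a_i-a_j|>1+\frac{\min(w_i,w_j)}{\max(w_i,w_j)}\qquad(i\neq j).\tag{2}$$
Ceragioli and Frasca [CF] proved a related one-dimensional result. In higher dimensions, Hendrickx [H] proposed, without rigorous proof, a criterion based on a weightless newcomer; see [SR, §5].

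The best rigorous results I know for $d\ge2$ are those of Stamoulas and Rathinam [SR], for generic equilibria:

* If SCMC holds, then (R1) fails.
* (R3) holds if SCMC fails, no three closed balls meet, and $\max(|m_{\{i,j\}}-a_i|,|m_{\{i,j\}}-a_j|)>\sqrt2$ for all $i\ne j$.

They ask whether failure of SCMC is sufficient by itself. They also leave open whether their last hypothesis can be weakened to $|a_i-a_j|>\sqrt2$.

### New results

Define the *trap set*
$$K=\bigcup_{|S|\ge2}K_S,\qquad K_S=\{y:\ m_S+s(y-m_S)\in O_S\text{ for all }0<s\le1\}.$$
Lemma 3 reduces the conditions on $K$ below to finitely many systems of linear inequalities.

**Theorem 1.** For every equilibrium as above, in every dimension:

(a) (R1) holds if and only if $K$ has empty interior. In that case $\Delta(y_0,\delta)=O(\delta)$, locally uniformly on an open set of full measure.

(b) (R2) holds if and only if $K=\emptyset$. In that case there are $c,C>0$ such that, for all small $\delta$,
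$$c\delta\le\operatorname*{ess\,sup}_{y_0}\Delta(y_0,\delta)\le C\delta .$$

(c) If no $m_S$ lies on a sphere, then (R1), (R2) and the failure of SCMC are equivalent.

The criteria in (a) and (b) differ. In the standard planar case, put weight 1 at each of $(\pm0.9,0)$, weight $10^2$ at $(0,1)$, and weight $10^4$ at $(0,-1)$. Then $K=\{(t,0):0<|t|<0.1\}$.

**Theorem 2.** Consider the standard case.

(a) Suppose $K=\emptyset$, no three closed balls meet, and $|a_i-a_j|>\sqrt2$ for $i\ne j$. Then $\Delta(y_0,\delta)\le C\delta$ for all small $\delta$ and every $y_0$ off the spheres. In particular (R3) holds.

(b) Let $d\ge2$ and $1<D<\sqrt2$. There is a generic three-cluster equilibrium with minimal cluster distance $D$ such that SCMC fails, the three closed balls have no common point, and (R3) fails.

Thus the question of [SR] has a positive answer for (R1) and (R2), and a negative answer for (R3). Theorem 2(a) contains their sufficiency theorem, and (b) shows that its constant $\sqrt2$ cannot be lowered.

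The last result concerns the continuum model of [BHT]:
$$x_t(\omega)=x_0(\omega)+\int_0^t\!\int_{|x_\tau(\omega')-x_\tau(\omega)|<1}\big(x_\tau(\omega')-x_\tau(\omega)\big)\,d\omega'\,d\tau,\qquad\omega\in[0,1].\tag{3}$$
It is conjectured in [BHT, §3] that (2) suffices for Lyapunov stability of a fixed point in $L^1$. In fact no separation of the clusters suffices.

**Theorem 3.** Let $\bar x:[0,1]\to\mathbb R$ be a nondecreasing step function with at least two values. Suppose that each value is taken on a set of positive measure and that distinct values are more than 1 apart. Then there is $c>0$ such that, for every $\varepsilon>0$, some solution of (3) with $x_0$ bounded and nondecreasing satisfies
$$\|x_0-\bar x\|_1<\varepsilon,\qquad \sup_t\|x_t-\bar x\|_1\ge c .$$

The initial data in Theorem 3 are finely tuned and have atoms. The theorem does not address the separate conjecture of [BHT] on random initial opinions.

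The obstacles identified in [SR] are infinitely many switchings and non-uniqueness. We remove the first by showing that each transversal switching raises the newcomer's squared speed by a fixed amount. As for the second, uniqueness is known for almost every point of the full state space [PR]. That result does not apply here, because our initial data form a $d$-dimensional slice. Section 3 proves uniqueness almost everywhere on the slice.

## 2. Phases and contacts

Put $W=\sum_{i\ge1}w_i$ and $\kappa=\min_i w_iq_i$. Fix $\rho>0$ such that
$$5\rho<|a_i-a_j|-q_{ij}\quad(i\ne j),\qquad 5\rho<\big||a_i-a_j|-q_j\big|\quad(\text{all }i,j).$$
Write $r_i=y-x_i$ and $g_i=\frac12(|r_i|^2-q_i^2)$. While $\|x-a\|\le2\rho$, the clusters do not interact, and the Filippov inclusion for (1) is
$$\dot y=-\sum_i\alpha_iw_ir_i,\qquad\dot x_i=\delta\alpha_ir_i.\tag{4}$$
Here $\alpha_i(t)\in[0,1]$, with $\alpha_i=1$ if $g_i<0$ and $\alpha_i=0$ if $g_i>0$.

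We study (4) in its own right, with $x(0)=a$ and $0\le\delta\le W$. Its solutions satisfy $|\dot y|\le W$ and $\|x(t)-a\|\le\delta t$.

A *phase* with active set $S$ is a time interval on which $g_i<0$ for $i\in S$ and $g_i>0$ for $i\notin S$. In a phase the equations are linear. For $i\in S$ we have $\dot r_i=\dot y-\delta r_i$, and hence
$$\ddot y=-(W_S+\delta)\dot y.\tag{5}$$
If the phase starts at time 0 and $S\ne\emptyset$, this gives
$$y(t)=m_S+\frac{\delta+W_Se^{-(W_S+\delta)t}}{W_S+\delta}\,(y_0-m_S).\tag{6}$$
If $S=\{i\}$, then $\dot r_i=-(w_i+\delta)r_i$. During such a phase $x_i$ moves by at most $\delta/\kappa$.

Call a state *captured* if $\|x-a\|<\rho$ and, for some $i$, we have $|r_i|<\rho$ and $g_j>0$ for all $j\ne i$. This is an open condition. From a captured state, $y$ and $x_i$ approach each other along a segment within $2\rho$ of $a_i$. By the choice of $\rho$, no $g_j$ can vanish, so the phase $\{i\}$ lasts forever. Therefore
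$$\text{a solution captured by time }T\text{, with }\delta T<\rho,\text{ has }\ \sup_t\|x(t)-a\|\le(T+1/\kappa)\delta.\tag{7}$$

A phase ends at a *contact*, that is, a time $\tau$ at which $J=\{i:g_i(\tau)=0\}$ is nonempty. For $i\in J$ put $\sigma_i=1$ if $i\in S$, and $\sigma_i=-1$ otherwise. Superscripts $\pm$ denote one-sided limits at $\tau$. Necessarily $\sigma_i\dot g_i^-\ge0$. The contact is *clean* if
$$\sigma_i\dot g_i^->0\quad\text{and}\quad\sigma_i\sigma_j\,r_i\cdot r_j\ge0\qquad(i,j\in J).$$
In particular, a transversal contact with a single sphere is clean.

**Lemma 1.**

(i) After a clean contact, every solution continues with a phase with active set $S\triangle J$, and $\sigma_i\dot g_i^+>0$ for $i\in J$.

(ii) The jump $b=\dot y^+-\dot y^-=\sum_{i\in J}\sigma_iw_ir_i$ satisfies $|b|\ge\kappa$. Moreover $|\dot y^+|^2\ge|\dot y^-|^2+\kappa^2$.

(iii) A succession of phases separated by clean contacts contains at most $N=\lfloor3W^2/\kappa^2\rfloor$ contacts.

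*Proof.* (i) For $j\in J$ write $\alpha_j=1_S(j)-\sigma_j\theta_j$ with $\theta_j\in[0,1]$. At the contact state, for $i\in J$,
$$\sigma_i\dot g_i=\sigma_i\dot g_i^-+\sum_{j\in J}\theta_jw_j\sigma_i\sigma_j\,r_i\cdot r_j+\delta\theta_iq_i^2>0 .$$
By continuity, $\sigma_i\dot g_i>0$ at nearby states for all choices of $\theta$. Hence $\sigma_ig_i>0$ just after $\tau$.

(ii) All cross terms in $|b|^2$ are nonnegative, so $|b|\ge\kappa$. Also $\sigma_ir_i\cdot\dot y^-\ge\sigma_i\dot g_i^->0$, so $b\cdot\dot y^->0$.

(iii) Let $\Phi=\sum_iw_i\max(-g_i,0)$, the usual interaction potential of the model. It is continuous and lies in $[0,W/2]$. In a phase,
$$\dot\Phi=|\dot y|^2+\delta\sum_{i\in S}w_i|r_i|^2 .$$
By (5), $E=|\dot y|^2+4W\Phi$ is nondecreasing in each phase. By (ii), it jumps up by at least $\kappa^2$ at each clean contact. Since $0\le E\le3W^2$, the bound follows. ∎

In particular, the "type 2" trajectories of [SR], which have infinitely many simple transversal switchings, do not exist.

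## 3. Almost every trajectory has only clean contacts

**Lemma 2.** For each $T>0$ there is $\delta_T>0$ with the following property. For every $\delta\in[0,\delta_T]$ and almost every $y_0$, the solution of (4) on $[0,T)$ is unique and consists of at most $N+1$ phases separated by clean contacts.

*Proof.* Fix $\delta$. Let $U_n$ be the set of $y_0$ off the spheres that have a neighbourhood $V$ on which:

* the first $n$ contacts are clean and occur at times $\tau_1<\dots<\tau_n<T$;
* the sequence of active sets up to and including the one after $\tau_n$ is constant;
* the times $\tau_l$ are real-analytic in $y_0$.

Set $\tau_0=0$. The set $U_0$ has full measure, and $U_{N+1}=\emptyset$ by Lemma 1. It therefore suffices to show that almost every point of $U_n$ either has no further contact before $T$ or lies in $U_{n+1}$. Countably many neighbourhoods $V$ cover $U_n$, so we work in one of them.

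Continue the phase after $\tau_n$ by its linear equations, ignoring later contacts. This defines analytic functions $y,x_i,g_i$ of $(t,y_0)$. Let $\Omega=\{(t,y_0):y_0\in V,\ \tau_n(y_0)<t<T\}$. For a direction $h\ne0$ in the variable $y_0$, put $\eta=\partial_hy$ and $\xi_i=\partial_hx_i$.

*Step 1. If $\delta_T$ is small, then on $\Omega$*
$$\eta\ne0,\qquad p:=\frac{\max_i|\xi_i|}{|\eta|}\le\frac{\kappa}{4W}\le\frac14.\tag{8}$$

We follow $(\eta,\xi)$ from time 0, where $\eta=h$ and $p=0$, for as long as (8) holds. In a phase,
$$\dot\eta=-\sum_{i\in S}w_i(\eta-\xi_i),\qquad\dot\xi_i=\delta1_S(i)(\eta-\xi_i).$$
Thus $\frac d{dt}|\eta|\ge-2W|\eta|$ and $\frac d{dt}|\xi_i|\le\delta|\eta|$. So $\eta$ stays nonzero, and $\dot p\le\delta+2Wp$ almost everywhere.

Consider a contact time $\tau(y_0)$, and put $\tau'=\partial_h\tau$. The states of the two adjacent phases agree at $\tau(y_0)$. Differentiating this identity gives the standard jump relations
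$$\eta^+=\eta^--\tau'b,\qquad|\xi_i^+-\xi_i^-|\le\delta|\tau'| .$$
For $i\in J$, differentiating $g_i(\tau(y_0),y_0)=0$ gives
$$-\tau'\sigma_i\,r_i\cdot(\eta^--\xi_i^-)=\sigma_i\dot g_i^-\,\tau'^2\ge0 .$$
Multiply by $w_i$, sum over $J$ and use (8). This yields $-\tau'b\cdot\eta^-\ge-\frac\kappa4|\tau'||\eta^-|$. Hence
$$|\eta^+|^2\ge|\eta^-|^2-\tfrac\kappa2|\tau'||\eta^-|+\kappa^2\tau'^2\ge\tfrac14\big(|\eta^-|^2+\kappa^2\tau'^2\big).$$
So $\eta^+\ne0$ and $p^+\le2p^-+2\delta/\kappa$. This estimate is uniform, however close the contact is to being tangential.

There are at most $N$ contacts, so $p\le2^Ne^{2WT}(T+2N/\kappa)\delta$. Choose $\delta_T$ so that this is less than $\kappa/(4W)$. Then (8) never fails. In particular $h\mapsto\eta$ is a linear isomorphism.

*Step 2. Removing null sets.* At a zero of $g_i$ in $\Omega$, choose $h$ with $\eta=r_i$. Then $\partial_hg_i=r_i\cdot(\eta-\xi_i)>0$ by (8). So $\{g_i=0\}\cap\Omega$ is a $d$-dimensional manifold. Its projection to $y_0$ is critical exactly where $\partial_tg_i=0$. By Sard's theorem, we may discard a null set of $y_0$ and assume that all zeros of all $g_i(\cdot,y_0)$ in $(\tau_n,T)$ are simple.

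By the implicit function theorem, the simple zeros are covered by countably many graphs of analytic functions $t=\tau(y_0)$ defined on open balls. Two such functions either coincide on the intersection of their balls or agree only on a null set. Discard these null sets too.

*Step 3. The next contact is clean.* Suppose a remaining point $y_0$ has a next contact before $T$, with contact set $J$. By Step 2, the corresponding zeros of the $g_i$, $i\in J$, are given near $y_0$ by one analytic function $\tau_{n+1}$. These zeros are simple, and so are those at $\tau_n$, by Lemma 1(i). Hence for all nearby initial points the next contact occurs at $\tau_{n+1}$ and has contact set $J$.

For $i,j\in J$, the functions $\sigma_ig_i$ and $\sigma_jg_j$ vanish on the graph of $\tau_{n+1}$ and have positive $t$-derivatives there. Their differentials are therefore positive multiples of each other. Put $n_i=\sigma_ir_i/q_i$, a unit vector. It follows that $n_i\cdot(\eta-\xi_i)$ and $n_j\cdot(\eta-\xi_j)$ have the same sign for every $h$.

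Suppose $n_i\cdot n_j<0$, and choose $h$ with $\eta=n_i-n_j$. Then $n_i\cdot\eta>1$ and $n_j\cdot\eta<-1$, while $|\xi_i|,|\xi_j|\le\frac12$ by (8). The two signs differ, a contradiction. So the contact is clean throughout a neighbourhood of $y_0$, and $y_0\in U_{n+1}$. ∎

## 4. Proof of Theorem 1

For a given $S$, put $u_i=a_i-m_S$ and $B=\{i:|u_i|=q_i\}$.

**Lemma 3.** $K_S\ne\emptyset$ if and only if $m_S$ satisfies the non-strict versions of the inequalities defining $O_S$, and some $v\ne0$ satisfies
$$v\cdot u_i>0\quad(i\in B\cap S),\qquad v\cdot u_j\le0\quad(j\in B\setminus S).\tag{9}$$
If, in addition, all these inequalities can be made strict, then $K_S$ has interior points. Otherwise $K_S$ lies in finitely many hyperplanes.

*Proof.* The condition on $m_S$ is clearly necessary. Given that condition, the constraints with $i\notin B$ hold near $m_S$. For $i\in B$,
$$|m_S+sv-a_i|^2-q_i^2=s^2|v|^2-2s\,v\cdot u_i .$$
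So for $v\ne0$, (9) is equivalent to $m_S+sv\in O_S$ for all small $s>0$. If the inequalities are strict, this holds uniformly for nearby $v$, which gives interior points. If they cannot all be made strict, each $y\in K_S$ has $(y-m_S)\cdot u_j=0$ for some $j\in B\setminus S$. ∎

Thus $K$ is null unless some $K_S$ with $|S|\ge2$ has interior points. Part (c) follows from (a), (b) and the case $B=\emptyset$ of the lemma.

### Necessity in (a) and (b)

Let $|S|\ge2$ and $\delta>0$. Suppose that $|y_0-m_S|<\min_iq_i$ and
$$I=\Big\{m_S+s(y_0-m_S):\ \tfrac{\delta}{W_S+\delta}\le s\le1\Big\}\subset O_S.\tag{10}$$
Solve the linear equations of the phase $S$ for all time. By (6), $y(t)\in I$. For $i\in S$, the point $x_i(t)$ lies in the convex hull of $a_i$ and $I$, so $|x_i(t)-y(t)|<q_i$. The other clusters do not move. We therefore have a solution of (4).

All $x_i$ with $i\in S$ converge to $\lim y(t)$. So $\|x-a\|$ reaches $2\rho$, and $\Delta(y_0,\delta)\ge2\rho$.

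The set $K_S$ is invariant under contractions towards $m_S$. If it has interior points, one open set of $y_0$ satisfies the hypotheses above for all $\delta$, so (R1) fails. If $K_S$ is merely nonempty, take a point of $K_S$ close to $m_S$. Since $I$ is compact and $O_S$ is open, for each $\delta$ condition (10) holds in a neighbourhood of that point. So (R2) fails.

### Sufficiency in (a)

Let $K$ be null. Outside the closed balls $\Delta=0$, so consider $y_0$ in the union of the open balls.

First take $\delta=0$ and apply Lemma 2 with $T=1,2,\dots$. For almost every $y_0$, the solution is unique and has a final, infinite phase. Its active set $S$ is nonempty, because $\dot y^+\neq0$ after a clean contact. If $|S|\ge2$, then $y$ moves radially towards $m_S$ inside $O_S$, so $y(n)\in K$ for all large integers $n$.

This happens only for a null set of $y_0$. Indeed, $(1-\alpha_i)r_i$ is a subgradient at $r_i$ of the convex function $\frac12\max(|r|^2,q_i^2)$. By monotonicity of subgradients, any two solutions $y,\tilde y$ with $\delta=0$ satisfy
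$$(\dot y-\dot{\tilde y})\cdot(y-\tilde y)\ge-W|y-\tilde y|^2 .$$
So $y(n)\mapsto y_0$ is a well-defined Lipschitz map, and it sends null sets to null sets.

Hence, for almost every $y_0$, the solution with $\delta=0$ is unique, ends in a phase $\{i\}$, and is captured at some time $T$.

Now let $(y_0^n,\delta_n)\to(y_0,0)$, and take any corresponding solutions on $[0,T]$. Along a subsequence they converge uniformly, and their coefficients $\alpha_i$ converge weak-$*$. The limit solves (4) with $\delta=0$, so it is the unique solution above. Since capture is an open condition, all solutions with data near $(y_0,0)$ are captured at time $T$. Then (7) proves (a).

### Sufficiency in (b)

**Lemma 4.** If $K=\emptyset$, there is $L\geq1$ with the following property. Let $\delta\le1/L$. Consider a phase with $|S|\ge2$ that starts at time 0 or at a clean contact, at a state with $\|x-a\|\le1/L$. Then the phase lasts less than time $L$.

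*Proof.* Otherwise take a counterexample for each $L=n$. Pass to a subsequence along which $S$ is fixed and the newcomer's positions $y_n$ at the start of the phase converge to some $y_*$. Measure time from the start of the phase. Locally uniformly in time, the clusters converge to $a$ and the newcomer's paths converge to $m_S+e^{-W_St}(y_*-m_S)$. So the segment $[m_S,y_*]$ satisfies the non-strict inequalities defining $O_S$.

Suppose $y_*\ne m_S$. A line meets each sphere at most twice, so all points of $(m_S,y_*]$ close to $m_S$ lie in $O_S$. Then $K\ne\emptyset$, a contradiction.

Suppose $y_*=m_S$. The starting speeds tend to 0. By Lemma 1(ii), for large $n$ the phase must start at time 0, so $y_n\in O_S$. Put $z_n=y_n-m_S$. It is nonzero, since otherwise $m_S\in K$.

The clusters outside $S$ do not move. By (6), $y(n)=m_S+s_nz_n$ with $0<s_n\to0$. The constraints at times 0 and $n$ give
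$$z_n\cdot u_i>\tfrac12|z_n|^2\quad(i\in B\cap S),\qquad z_n\cdot u_j\le\tfrac12s_n|z_n|^2\quad(j\in B\setminus S).$$
If $B\cap S=\emptyset$, any limit point of $z_n/|z_n|$ satisfies (9). Otherwise, the linear system $v\cdot u_i\ge\frac12$, $v\cdot u_j\le\frac12s_n$ has the solution $z_n/|z_n|^2$ for each large $n$. By Farkas' lemma it is also solvable with $s_n$ replaced by 0, which again gives (9). Lemma 3 now contradicts $K=\emptyset$. ∎

Enlarge $L$ so that $1/L<\rho$ and $e^{-\kappa L}<\rho$. Put $T=(N+1)(L+1)$, and let $\delta\le\min(\delta_T,1/(LT))$. Then $\|x-a\|\le1/L$ on $[0,T]$.

By Lemma 2, for almost every $y_0$ in the union of the balls, the solution on $[0,T)$ is unique and has a phase longer than $L$. Its active set is nonempty, as before, so by Lemma 4 it is a singleton $\{i\}$. During this phase $|r_i|$ falls below $\rho$, and the solution is captured. By (7), $\Delta(y_0,\delta)\le C\delta$ with $C=T+1/\kappa$.

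For the lower bound, note that $\delta y+\sum_iw_ix_i$ is conserved and that $y(\infty)$ is within $C\delta$ of some $a_i$. Hence
$$W\Delta(y_0,\delta)\ge\delta\,|y(\infty)-y_0|\ge\delta\big(\min_i|y_0-a_i|-C\delta\big)$$
for almost every $y_0$ in the balls. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

### Part (a)

No three closed balls meet, so a nonempty $O_{\{i,j\}}$ is the whole intersection of two open balls. This set is convex and $K=\emptyset$, so $m_{\{i,j\}}$ is not in its closure. By compactness there is $\varepsilon\in(0,\rho)$ such that $\|x-a\|\le\varepsilon$ implies:

* no three closed unit balls centred at the $x_i$ meet;
* $|x_i-x_j|>\sqrt2$, and hence $r_i\cdot r_j<0$ whenever $i\neq j$ and $|r_i|,|r_j|\le1$;
* $|w_ir_i+w_jr_j|\ge\varepsilon$ whenever $i\ne j$, $O_{\{i,j\}}\ne\emptyset$ and $|r_i|,|r_j|\le1$.

Let $\delta>0$ be small, so that in particular $(L+1/\kappa)\delta<\varepsilon$.

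A phase $\{i\}$ that starts by time $L$ never ends. Indeed, $|r_i|$ decreases. At a contact with $j\neq i$ we would have $\dot g_j^-=-w_i\,r_i\cdot r_j>0$, whereas $\dot g_j^-\le0$ is necessary.

An initial phase $\{i,j\}$ ends before time $L$, by Lemma 4, with $J\subset\{i,j\}$. If $i\in J$, then
$$0\le\dot g_i^-=-(w_i+\delta)-w_j\,r_i\cdot r_j\le w_j-w_i-\delta .$$
So $w_i<w_j$, and $J=\{i\}$. If $\dot g_i^-=0$, then (5) and $\dot r_i=\dot y-\delta r_i$ give
$$\ddot g_i^-=|\dot r_i^-|^2-\delta(w_i+w_j+\delta)\ge(\varepsilon-\delta)^2-2W\delta>0 .$$
This contradicts $g_i<0$ just before the contact. So the contact is clean, and the phase $\{j\}$ follows and lasts forever. Therefore $\Delta\le(L+1/\kappa)\delta$ for every $y_0$ off the spheres. ∎

### Part (b)

For each small $\delta$ we construct a hypersurface of starting points that lead to a long sliding motion. These hypersurfaces move with $\delta$ and sweep out an open set.

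**The equilibrium.** Let $\ell=\sqrt{D^2-1}\in(0,1)$, and set
$$u=\cos\theta\,e_1+\sin\theta\,e_2,\quad P=\lambda e_1,\qquad a_1=\ell e_1-e_2,\quad a_2=0,\quad a_3=P+u .$$
Choose $\theta<\pi/2$ close to $\pi/2$, and then $\lambda\in(\ell,1)$ close to 1, so that $|a_1-a_3|>2$ and $\sqrt2<|a_3|<2$.

Take $w_2=1$. Take $w_1>1$ so large, and $w_3<\lambda\cos\theta$ so small, that each $m_S$ is within $\rho$ of the heaviest member of $S$. The equilibrium is then generic, SCMC fails, and the closed balls 1 and 3 are disjoint.

**The starting points.** Run the linear equations of the phase $\{2,3\}$ from $(y_0,a)$ for time $\tau$. Impose the two conditions
$$|y(\tau)-x_3(\tau)|=1,\qquad\operatorname{dist}\big(a_1,\ \text{the line through }x_2(\tau)\text{ and }y(\tau)\big)=1.\tag{11}$$
They hold at $\tau=0$, $y_0=P$, for every $\delta$. At that state the differentials of their left sides are
$$-u\cdot(dy-dx_3),\qquad e_2\cdot\big(\tfrac\ell\lambda\,dy+(1-\tfrac\ell\lambda)\,dx_2\big).$$

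Write $y_0=(Y,\zeta)\in\mathbb R^2\times\mathbb R^{d-2}$. Since $u$ and $e_2$ are independent, (11) defines a smooth function $Y(\tau,\delta,\zeta)$ near the origin, with $Y(0,\delta,0)=P$.

At the base state, $\dot y=v:=-\lambda e_1+w_3u$, $\dot x_2=\delta\lambda e_1$ and $\dot x_3=-\delta u$. Differentiating (11) in $\tau$ at $(0,\delta,0)$ gives
$$u\cdot(\partial_\tau Y+v)=-\delta,\qquad e_2\cdot(\partial_\tau Y+v)=0 .$$
Thus $\partial_\tau Y(0,\delta,0)=-v-(\delta/\cos\theta)e_1$, and so
$$\det(\partial_\tau Y,\partial_\delta Y)(\tau,0,0)=-\tau w_3\tan\theta+O(\tau^2).$$
Fix a small $\tau_*>0$. The map $\Psi(\tau,\delta,\zeta)=(Y,\zeta)$ is a diffeomorphism on a small neighbourhood $\mathcal N$ of $(\tau_*,0,0)$.

**The solution.** Let $y_0=\Psi(\tau,\delta,\zeta)$, where $(\tau,\delta,\zeta)\in\mathcal N$ and $\delta>0$. On $[0,\tau]$ the state is close to $(P,a)$. There $g_1>0$, $g_2<0$, and $\dot g_3$ is close to $\lambda\cos\theta-w_3>0$. So the solution has a phase $\{2,3\}$ that ends at time $\tau$ with a clean exit from ball 3.

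The newcomer then moves along the line in (11), in a direction close to $-e_1$, towards a limit close to 0. Its distance from $x_3$ increases. In finite time it touches sphere 1 tangentially, near $\ell e_1$.

Put $r=y-x_1$, $s=x_2-y$ and $\gamma=r\cdot s$. At the touching time $|r|=1$, $|s|<1$ and $\gamma=0$. Continue with
$$\alpha_1=\gamma/(w_1+\delta),\qquad\alpha_2=1,\qquad\alpha_3=0 .$$
Then $\dot r=s-\gamma r$ and $\dot s=\frac{w_1}{w_1+\delta}\gamma r-(1+\delta)s$. The first equation preserves $|r|=1$. Moreover,
$$\dot\gamma=|s|^2-\gamma^2-\Big(\delta+\frac\delta{w_1+\delta}\Big)\gamma,\qquad\frac d{dt}|s|^2\le-2\delta|s|^2 .$$
Since $\gamma^2\le|s|^2$, we get $0\le\gamma\le|s|<1$ for all later times. Thus $\alpha_1\in[0,1]$. Also $s\to0$, so $|x_1-x_2|\to1$.

Let $c=\min\big(\rho,(|a_1-a_3|-2)/3\big)$. While $\|x-a\|\le c$, we have $|y-x_3|\ge|x_1-x_3|-1>1$, so this motion is a Filippov solution of (1). Since $|x_1-x_2|\to1<D-2c$, the quantity $\|x-a\|$ must reach $c$. Hence
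$$\Delta(\Psi(\tau,\delta,\zeta),\delta)\ge c .$$

For every $\delta_1>0$, the set $\Psi(\mathcal N\cap\{0<\delta<\delta_1\})$ is open and nonempty, so no null set $Z$ contains it. Therefore $\limsup_{\delta\to0}\sup_{y_0\notin Z}\Delta(y_0,\delta)\ge c$ for every null set $Z$. ∎

## 6. Proof of Theorem 3

Equation (3) has no fractional coefficients $\alpha_i$. However, a slightly spread cluster can imitate sliding by losing contact with a light agent one member at a time. An *atom* is a set of agents that share one path.

**Lemma 5.** Let $w,\delta,\mu,T,F_0>0$ satisfy $F_0+\mu<w$ and $\beta:=3\delta/(w-F_0)<\frac12$. Put $F(t)=F_0e^{-\mu t}$, and let $y(t)$ satisfy $(w-\mu)\dot y=\delta F$. Then there is a population of mass $w$, with paths in $[y-1-\beta,\,y-1+\beta]$ for $0\le t\le T$, such that:

* every member obeys the model in the presence of the population and an atom of mass $\delta$ at $y(t)$;
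* for $t<T$, the population contributes exactly $-F(t)$ to the velocity of the atom;
* at time $T$, every member is at distance at least 1 from the atom.

*Proof.* Describe a member at position $x$ by $r=y-x$. For a small $\epsilon\in(0,\delta)$, let every member follow
$$\dot r=w(1-r)+\delta+\epsilon-\delta r\,1_{\{r<1\}}.\tag{12}$$
Let $R$ be the increasing solution with $R(0)=1$. On $[-T,0)$ we have $\dot R(t)=\epsilon e^{-(w+\delta)t}$. For $t>0$ we have $1<R<1+2\delta/w$.

Take members $r(t)=R(t-s)$, where the release time $s\in[0,T]$ has density $\phi$, together with a point mass $F(T)$ at $s=T$. Their pull on the atom is $-F$ precisely when
$$F(t)=F(T)R(t-T)+\int_t^TR(t-s)\phi(s)\,ds .$$
This identity holds at $t=T$. Its derivative is the Volterra equation
$$\phi(t)=\mu F(t)+F(T)\dot R(t-T)+\int_t^T\dot R(t-s)\phi(s)\,ds .$$
The Neumann series gives a positive solution, and $\phi\to\mu F$ uniformly as $\epsilon\to0$. So the mass used tends to $F_0<w$.

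Put the remaining mass on one solution $r_*$ of (12). Write $\int$ for integration over the whole population, and define
$$H(t)=\delta+\epsilon+\int(1-r).$$
Choose $r_*(0)$ so that $H(0)=\dot y(0)$. Since $0<\dot y(0)<\delta$, as $\epsilon\to0$ we have
$$r_*(0)-1\to\frac{\delta-\dot y(0)}{w-F_0}\in(0,\beta/3).$$
So for small $\epsilon$ we have $r_*>1$ at all times, and all members satisfy $|r-1|\le\beta$ on $[0,T]$. In particular, all members interact with each other.

Integrating (12) over the population gives $\dot H=-wH+\delta F$. The function $\dot y$ solves the same equation with the same initial value, so $H=\dot y$. For a member $x=y-r$ it follows that
$$\dot x=H-\dot r=\int(x'-x)+\delta(y-x)1_{\{|y-x|<1\}},$$
where $x'$ runs over the population. This is the required equation. Finally, all members have $r(T)\ge1$. ∎

Take adjacent values $a_1<a_2$ of $\bar x$, with masses $w_1,w_2$, and put $D=a_2-a_1$. By reflection we may assume $w_1\ge w_2$. We first construct the motion on an interval $[0,T]$.

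**Case $D\le2$.** Put $g_*=D-1$, and take $g<g_*$ close to $g_*$. Split cluster 2 into an atom of mass $\delta$ at $y(t)$ and an atom of mass $w_2-\delta$ at $z(t)$. Set
$$z(0)=a_2,\qquad\dot z=-\delta ge^{-\mu t},\qquad y=z-ge^{-\mu t}.$$
Then $z$ obeys its equation $\dot z=\delta(y-z)$. The equation $\dot y=(w_2-\delta)(z-y)-F$ holds with $F_0=(w_2-\mu)g$.

The relation required by Lemma 5, with $w=w_1$, becomes
$$(w_1-\mu)(\mu-\delta)=\delta(w_2-\mu).$$
It has a root $\mu=\delta(1+w_2/w_1)+O(\delta^2)$. As $\delta\to0$, we have $F_0+\mu\to w_2g<w_1$. So we may replace cluster 1 by the population of Lemma 5.

Choose $T$ with $e^{-\mu T}=\frac12$. For small $\delta$, the population does not interact with $z$ on $[0,T]$. Its distance from $z$ falls from $1+g+O(\delta)$ to $1+g/2+O(\delta)$.

**Case $D>2$.** Put $n=\lceil D-2\rceil$ and $g_*=(D-2)/n\le1$. If $n\ge2$, then $g_*>\frac12$. Fix $\vartheta\in(0,1)$, with $\vartheta g_*>\frac12$ if $n\ge2$. Take $g<g_*$ close to $g_*$.

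Remove $n+1$ atoms of mass $\delta$ from cluster 2, leaving mass $w'=w_2-(n+1)\delta$. We arrange them in a chain
$$z_j(t)=z_\infty+Z_je^{-\mu t}\quad(0\le j\le n),\qquad\mu=\nu\delta^2,\quad Z_1-Z_0=g,\quad z_0(0)=a_1+1 .$$
We attach the population of Lemma 5, of mass $w_1$, to $z_0$. We attach a mirror-image population, of mass $w'$, to $z_n$. Their pulls have magnitudes $(w_1-\mu)\dot z_0/\delta$ and $-(w'-\mu)\dot z_n/\delta$. With nearest-neighbour interactions, the equations of the atoms become
$$\begin{aligned}
-\nu(w_1+\delta-\mu)Z_0&=Z_1-Z_0,\\
-\nu\delta Z_j&=Z_{j+1}-2Z_j+Z_{j-1}\qquad(0<j<n),\\
\nu(w'+\delta-\mu)Z_n&=Z_n-Z_{n-1}.
\end{aligned}$$

The first two lines determine the $Z_j$ as smooth functions of $(\nu,\delta)$. At $\delta=0$ they give $Z_j=jg-g/(\nu w_1)$, and the last line becomes $n\nu=1/w_1+1/w_2$. This root is simple, so it persists for small $\delta$.

We have $Z_0<0<Z_n$. So both pulls are positive and of size $O(\delta)$, and Lemma 5 applies at both ends.

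Choose $T$ with $e^{-\mu T}=\vartheta$. The gaps in the chain are $(g+O(\delta))e^{-\mu t}$. Hence on $[0,T]$ two atoms interact exactly when they are consecutive, and each population interacts only with itself and its end atom. The distance between the populations falls from $2+ng+O(\delta)$ to $2+n\vartheta g+O(\delta)$.

**Conclusion.** In both cases all moving agents stay in $[a_1-O(\delta),\,a_2+O(\delta)]$, so the other clusters are unaffected.

At time $T$ the moving agents form groups whose convex hulls are at distance at least 1 from each other. The groups are the one or two populations, and the set of atoms. Let each group evolve on its own from then on. Groups of diameter less than 1 follow linear equations. The chain is a finite Hegselmann–Krause system with equal weights, and such a system has a global Carathéodory solution from every initial state [PR, Theorem 1]. The convex hulls can only shrink, so the groups never interact again. This gives a global solution of (3).

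Label the agents in increasing order of initial position. Then $x_0$ is bounded and nondecreasing, and
$$\|x_0-\bar x\|_1=O(g_*-g)+O(\delta).$$
We make this smaller than $\varepsilon$ by choosing first $g$ and then $\delta$.

At time $T$, the two original clusters, apart from mass $O(\delta)$, are within distance $D-c'$ of each other, where $c'>0$ is independent of $\varepsilon$. So one of them is displaced by at least $c'/2$ throughout. For small $\delta$ this gives $\|x_T-\bar x\|_1\ge c'w_2/4$. ∎
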